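\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,longtable}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fp}{\mathfrak{p}}
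\newcommand{\ok}{\overline{k}}
\newcommand{\oFq}{\overline{\FF}_q}
\newcommand{\tpi}{\widetilde{\pi}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Measures for $\Gamma$-values and $\zeta$-values]{Measures of algebraic independence for geometric Gamma values and zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Papanikolas, and Yu found all algebraic relations among special geometric $\Gamma$-values and Carlitz $\zeta$-values. We make their theorem quantitative. If a family $\omega$ of these values has transcendence degree $n$, and a polynomial $P$ of degree $D$ and logarithmic height $h$ does not vanish at $\omega$, then $\log|P(\omega)|_\infty\ge -CD^n(h+D\log^2D)$. For $h\ge D\log^2D$ this is optimal up to the constant $C$. For algebraically independent families we also obtain the optimal bound, up to a power of $\log D$, for every $h\ge0$. Both estimates extend to periods of $t$-motives.
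\end{abstract}

\maketitle

\section{Introduction: one surface, two Frobenius maps}

The Carlitz period $\tpi$ is the only source of algebraic relations between geometric $\Gamma$-values and Carlitz $\zeta$-values \cite{CPY}. We therefore know which polynomials vanish at these numbers. The present paper asks how small the other polynomials can be, and shows that they cannot be much smaller than the box principle requires. The proof uses the two partial Frobenius maps of the surface with coordinates $t$ and $\theta$.

\subsection{Special $\Gamma$-values and Carlitz $\zeta$-values}
Let $q$ be a power of a prime $p$, and put $A:=\FF_q[\theta]$, $k:=\FF_q(\theta)$, $k_\infty:=\FF_q((1/\theta))$. Write $\CC_\infty$ for the completed algebraic closure of $k_\infty$, with $|\theta|_\infty=q$, and $\ok$ for the algebraic closure of $k$ in it. With $A_+$ the set of monic polynomials, the geometric $\Gamma$-function of Thakur \cite{Thakur} and the Carlitz $\zeta$-values are
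\[
\Gamma(r):=\frac1r\prod_{a\in A_+}\Bigl(1+\frac ra\Bigr)^{-1},\qquad
\zeta_C(s):=\sum_{a\in A_+}\frac1{a^s}\quad(s=1,2,\dots).
\]
By a \emph{$\Gamma$-monomial} we mean a $\ok^\times$-multiple of a product of integral powers of $\tpi$ and of values $\Gamma(r)$ with $r\in k\setminus A$.

The relations among $\Gamma$-values were determined by Anderson, Brownawell, and Papanikolas \cite{ABP}, and those among $\zeta$-values by Chang and Yu \cite{ChangYu}. The Galois theory of \cite{Papanikolas} then led to the joint statement.

\begin{theorem}[Chang-Papanikolas-Yu {\cite{CPY}}]\label{T:CPY}
Let $f\in A_+$ be nonconstant and $s\ge1$. The numbers $\tpi$, $\zeta_C(1),\dots,\zeta_C(s)$, and $\Gamma(r)$ for $r\in\frac1fA\setminus A$ generate an extension of $\ok$ of transcendence degree
\[
1+\frac{q-2}{q-1}\,\#(A/f)^\times+s-\Bigl\lfloor\frac sp\Bigr\rfloor-\Bigl\lfloor\frac s{q-1}\Bigr\rfloor+\Bigl\lfloor\frac s{p(q-1)}\Bigr\rfloor .
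\]
\end{theorem}

Results of this kind now cover arithmetic and two-variable $\Gamma$-values \cite{CPTY,Wei}, as well as certain multiple $\zeta$-values and hyperderivatives \cite{HM}. These results are qualitative.

\subsection{Measures of algebraic independence}
We say that $P\in A[X_1,\dots,X_\mu]$ has \emph{size $(D,h)$} if its total degree is at most $D$ and its coefficients have degree at most $h$ in $\theta$. Here $D\ge2$ and $h\ge0$ are integers.

Let $\omega_1,\dots,\omega_n$ be algebraically independent elements of a finite extension of $k_\infty$. The polynomials of size $(D,h)$ in $n$ variables form an $\FF_q$-space of dimension $(h+1)\binom{D+n}{n}$. They satisfy $\log|P(\omega)|_\infty\le O(h+D)$, and lowering this bound by $1$ costs a bounded number of linear conditions. Hence there is $c>0$ such that some $P\ne0$ of size $(D,h)$ satisfies
\begin{equation}\label{E:Dirichlet}
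\log|P(\omega)|_\infty\le-cD^n(h+1)
\end{equation}
whenever $D$ and $h$ are large. If $n\ge2$, it is enough that $D$ be large.

In the opposite direction, Bosser \cite{Bosser} bounded linear forms in Drinfeld logarithms, and Becker \cite{Becker} obtained measures for Mahler values in positive characteristic. Denis discovered that $\tpi$, Carlitz logarithms, and certain $\zeta$-values are Mahler values (see \cite{Denis}, and \cite{Estienne} for a recent development). He proved transcendence measures for them, and measures of algebraic independence for some first order Mahler equations. This work is surveyed in \cite[\S4.2.3]{Pellarin} and \cite{Fernandes}. We know of no published measure of algebraic independence that covers the family in Theorem~\ref{T:CPY}.

\subsection{Measures for $\Gamma$-values and $\zeta$-values}
Our main theorem applies to every finite family of these values, with the transcendence degree of that family as the exponent.

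\begin{theorem}\label{T:Main}
Let each of $\omega_1,\dots,\omega_\mu$ be a $\Gamma$-monomial or a Carlitz $\zeta$-value, and suppose that $\ok(\omega_1,\dots,\omega_\mu)$ has transcendence degree $n\ge1$ over $\ok$. There is a constant $C>0$ such that the following hold for every $P$ of size $(D,h)$ with $P(\omega)\ne0$.
\begin{enumerate}
\item[(a)] We have
\[
\log|P(\omega)|_\infty\ge-CD^n\bigl(h+D\log^2D\bigr).
\]
\item[(b)] If $\mu=n$, then also
\[
\log|P(\omega)|_\infty\ge-CD^n(h+1)(\log D)^{n^3+n-1}.
\]
\end{enumerate}
\end{theorem}

For a family generating the field of Theorem~\ref{T:CPY}, the exponent $n$ is the number displayed there. By \eqref{E:Dirichlet}, part (a) is optimal up to $C$ for $h\ge D\log^2D$, and part (b) is optimal up to the power of $\log D$. For example, a single value $\Gamma(r)$, $r\in k\setminus A$, or $\zeta_C(s)$ has the transcendence measure $-CD(h+1)\log D$.

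The same proof gives a quantitative form of the period theorem of Papanikolas \cite[Thm.~1.1.7]{Papanikolas}. Let $\EE$ be the ring of entire power series in $t$ whose coefficients lie in a finite extension of $k_\infty$, with twists $(\sum a_it^i)^{(j)}:=\sum a_i^{q^j}t^i$.

\begin{theorem}\label{T:Motives}
Let $\Phi\in\Mat_r(\ok[t])$ have determinant $c(t-\theta)^s$ with $c\in\ok^\times$, and let $\Psi\in\Mat_r(\EE)$ satisfy $\Psi^{(-1)}=\Phi\Psi$. Suppose that $\ok(\Psi(\theta))$ has transcendence degree $n\ge1$ over $\ok$. Then the bound of Theorem~\ref{T:Main}(a) holds for every finite family $\omega$ in this field, and that of Theorem~\ref{T:Main}(b) holds for every transcendence basis $\omega$. The constant depends on $\omega$.
\end{theorem}

Following Denis, we read a Frobenius difference equation as a Mahler equation. Following \cite{ABP}, we use a (here approximate) relation among the values to construct an auxiliary function of small degree in $t$. We then need a multiplicity estimate of the type due to Nishioka \cite{Nishioka} and, in all characteristics, to Zorin \cite{Zorin1,Zorin2}. Ours must be uniform in the field of coefficients, so we prove it in \S\ref{S:Mult}. As in Zorin's work, it rests on a transference lemma of the kind introduced by Philippon. We derive that lemma from Kleiman's theorem on nef divisors; compare the use of Seshadri constants in \cite{MR}.

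Two further devices give the dependence on $D$. For (a), the Frobenius map in $t$ replaces monomials of degree $D$ by products indexed by $q$-adic digits, whose difference equations have height only $O(\log D)$. For (b), the auxiliary function takes its coefficients from the field of an algebraic point close to $\omega$.

\begin{remark}
The ideal statement is $\log|P(\omega)|_\infty\ge-CD^n(h+1)$ for algebraically independent families and all $D$ and $h$. We prove it for $h\ge D\log^2D$, but for smaller $h$ we have not been able to remove the logarithms. They come from the number of digits in Lemma~\ref{L:Digits} and from the growth of coefficients in Lemma~\ref{L:Basic}(a).
\end{remark}

\section{Frobenius systems}\label{S:Systems}

\subsection{Notation and preliminaries}\

\begin{longtable}{p{0.5truein}@{\hspace{5pt}$=$\hspace{5pt}}p{4.2truein}}
$K$ & a finite extension of $k$ in $\ok$ whose completion in $\CC_\infty$ has residue field $\FF_q$.\\
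$d$ & $[K:k]$.\\
$u$ & a uniformizer in $K$ of this completion $\FF_q((u))$.\\
$\ord$ & the order of a Laurent series in $u$.\\
$z$ & $1/\theta$, with polar divisor $(z)_\infty$.\\
$R$ & the integral closure of $A$ in $K$.\\
$R_H$ & $\{r\in R : |r|_v\le|\theta|_v^H\text{ for all places }v\mid\infty\}$.\\
$\bR,\bR_H$ & second copies of $R,R_H$, in which $\theta$ is called $t$.\\
$\bF$ & the fraction field of $\bR$.\\
$\KK$ & the fraction field of $\bR\otimes K$, a subfield of $\bF((u))$.
\end{longtable}

Unmarked tensor products are over $\FF_q$. Arbitrary finite extensions of $k$ will be accommodated in \S\ref{S:Values} by enlarging $q$. The product formula gives
\begin{equation}\label{E:Liouville}
|\ord r|\le dH\qquad(0\ne r\in R_H).
\end{equation}
For $r\in\bR$, let $r(\theta)$ be the corresponding element of $R$. For $E=\sum r_ju^j\in\bF((u))$ and $m\ge0$, put
\[
E^{(m)}:=\sum r_ju^{q^mj},\qquad E^{[m]}:=\sum r_j^{q^m}u^j .
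\]
The first operation is the usual twist. The two operations commute, and $(E^{(m)})^{[m]}=E^{q^m}$.

We say that $E$ has \emph{type $(H,L)$} if $E\in\bR[[u]]$ and $r_j\in\bR_{H+L\log(j+2)}$ for all $j$. Types add under multiplication. The series that have some type after multiplication by a power of $u$ form a ring. It contains $\bR$ and $\FF_q((u))$ and is stable under both operations. On this ring,
\[
E\longmapsto E(\theta):=\sum r_j(\theta)u^j\in\FF_q((u))
\]
is a homomorphism.

\begin{lemma}\label{L:Special}
Let $E$ have type $(q^m/4d,L)$. Suppose that $\ord E\le T$ and $q^m>4dL\log(T+3)$. Then
\[
\ord E^{(m)}(\theta)\le q^m(\ord E+1).
\]
\end{lemma}

\begin{proof}
Put $T_0:=\ord E$ and $H:=q^m/4d+L\log(T_0+3)$, so that $dH<q^m/2$. We have $r_{T_0}\in\bR_H$. For $i\ge1$ we have $r_{T_0+i}\in\bR_{iH}$, since $T_0+i+2\le(T_0+3)^i$. By \eqref{E:Liouville}, the first nonzero term of $\sum r_j(\theta)u^{q^mj}$ has order less than $q^m(T_0+\frac12)$, and every later term has order greater than this.
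\end{proof}

\subsection{Difference equations}
A \emph{Frobenius system} is a nonzero column $\psi$ with entries $\psi_0,\dots,\psi_N\in\bR[[u]][1/u]$ such that
\[
\psi=\Phi\psi^{(1)},\qquad\Phi\in\Mat_{N+1}(\bR\otimes K),\qquad\det\Phi^{(j)}(\theta)\ne0\quad(j\ge0).
\]
Permuting the entries, or multiplying them by elements of $K^\times$, gives another system. We always scale $\psi$ by a power of $u$ so that $\min_i\ord\psi_i=0$.

Until the end of \S\ref{S:Measures}, $n$ denotes the transcendence degree over $\KK$ of the field generated by the ratios of the $\psi_i$. Constants $c$, which may change from line to line, and the constants implied by $\ll$ depend only on $K$ and the system.

\begin{lemma}\label{L:Basic}
Let $\psi$ be a Frobenius system.
\begin{enumerate}
\item[(a)] Each $\psi_i$ has type $(0,c)$.
\item[(b)] We have $g\psi^{(1)}=M\psi$ for some $0\ne g\in\bR\otimes R$ and some matrix $M$ over $\bR\otimes R$. For every $m\ge0$ there are $0\ne\gamma_m\in R_{cq^m}$ and a matrix $M_m$ over $R_{cq^m}$ with
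\[
\gamma_m\psi^{(m)}(\theta)=M_m\psi(\theta).
\]
Moreover $\psi(\theta)\ne0$.
\item[(c)] For $b\ge0$ we have $\psi^{[b]}=U_b\psi^{q^b}$, where the power is taken entrywise and $U_b$ is a nonsingular matrix over $\bR\otimes K$.
\item[(d)] If some of the $\psi_i$ satisfy a nontrivial homogeneous relation over $\KK$, then their values at $\theta$ satisfy one over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The entries of $\Phi$ lie in $u^{-c}\bR_c[[u]]$. So for $j\ge2c$, the coefficient of $u^j$ in $\psi_i$ is a sum of $\bR_c$-multiples of coefficients of $\psi$ of index at most $(j+c)/q\le3j/4$. Induction on $j$ gives the claim.

(b) Take $g=a\det\Phi$ and $M=a\operatorname{adj}\Phi$, where $0\ne a\in A$ clears denominators. Put $\gamma_m:=\prod_{j<m}g^{(j)}(\theta)$ and $M_m:=M^{(m-1)}(\theta)\cdots M(\theta)$. The factors of index $j$ have entries in $R_{cq^j}$, which gives the bounds. By (a), $\psi^{(m)}(\theta)$ tends to the value of the nonzero constant term of $\psi$. Hence $\psi(\theta)\ne0$.

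(c) Apply $[b]$ to $\psi=\Phi\Phi^{(1)}\cdots\Phi^{(b-1)}\psi^{(b)}$.

(d) The ring $\bR\otimes K$ is a Dedekind domain. We can therefore scale the relation so that its coefficients lie in this ring and are not all in the kernel of evaluation at $\theta$. Now evaluate.
\end{proof}

\subsection{Digit products}
Put $\nu_0:=N(q-1)$. A \emph{digit product of length $s$} is a series
\[
F=\prod_{b=0}^{s-1}\bigl(\psi^{[b]}\bigr)^{a_b},
\]
where each $a_b$ is a multi-index with $|a_b|=\nu_0$.

\begin{lemma}\label{L:Digits}
There are $q^{ns}$ digit products of length $s$ that are linearly independent over $\KK$.
\end{lemma}

\begin{proof}
We may assume that $\psi_0\ne0$. Put $f_i:=\psi_i/\psi_0$ and $\LL_b:=\KK(f_1^{[b]},\dots,f_N^{[b]})$. Lemma~\ref{L:Basic}(c) gives $\LL_b=\KK\LL_0^{q^b}$. In particular $\LL_b^q\subseteq\LL_{b+1}\subseteq\LL_b$, so the monomials in the $f_i^{[b]}$ with exponents less than $q$ span $\LL_b$ over $\LL_{b+1}$. Products of such monomials, one for each $b<s$, span $\LL_0$ over $\LL_s$. Multiplication by $\prod_b(\psi_0^{[b]})^{\nu_0}$ turns them into digit products.

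It remains to see that $[\LL_0:\LL_s]\ge q^{ns}$. If $y$ is a transcendence basis of $\LL_0/\KK$, then $[\LL_0:\KK(y^{q^s})]=q^{ns}[\LL_0:\KK(y)]$, whereas $[\LL_s:\KK(y^{q^s})]\le[\LL_0:\KK(y)]$.
\end{proof}

\section{Algebraic approximation and multiplicity estimates}\label{S:Mult}

\subsection{A transference lemma}
Let $\cC$ be a smooth projective curve over an algebraically closed field $\kappa$, with function field $\cK$. Write $\mathrm L(\fD)$ for the Riemann-Roch space of a divisor $\fD$. Let $Z\subseteq\PP^N_\cK$ be an integral closed subscheme of dimension $n\ge1$, let $\cZ$ be its closure in $\cC\times\PP^N$, and put $\hgt(Z):=\cO_{\PP^N}(1)^{n+1}\cdot\cZ$. Fix a nonempty finite set $S$ of places of $\cK$ and a point $x_v\in Z(\cK_v)$ for each $v\in S$.

Let $\cK'/\cK$ have finite degree $d'$. For $\beta\in Z(\cK')$ put $\hgt(\beta):=-\sum_w\min_i\ord_w\beta_i$, the sum being over the places of $\cK'$. In local computations, projective coordinates are scaled to have minimal order $0$. For $w$ above $v\in S$, with ramification index $e_w$, put
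\[
\delta_w:=\min_{i,j}\ord_w(\beta_ix_{v,j}-\beta_jx_{v,i}).
\]
Let $\fD$ be an effective divisor prime to $S$, and let $Q$ be a form of degree $D\ge1$ with coefficients in $\mathrm L(\fD)$. Since $\beta$ and $x_v$ agree to order $\delta_w$,
\begin{equation}\label{E:Ultra}
\min\{\delta_w,\ord_wQ(\beta)\}=\min\{\delta_w,e_w\ord_vQ(x_v)\}.
\end{equation}
If $Q(\beta)\ne0$, the product formula gives
\begin{equation}\label{E:Product}
\sum_{w\mid S}\ord_wQ(\beta)\le D\hgt(\beta)+d'\deg\fD .
\end{equation}

\begin{lemma}\label{L:Transfer}
Suppose that $Q$ does not vanish on $Z$. Let $\lambda\ge1$ and $\tau_v$ be integers with $0\le\tau_v\le\ord_vQ(x_v)$ and
\[
\sum_{v\in S}\tau_v>(2\lambda)^n\bigl((n+1)D^n\deg\fD\deg Z+D^{n+1}\hgt(Z)\bigr).
\]
Then there are $\cK'$ and $\beta\in Z(\cK')$ such that
\[
\sum_{w\mid S}\min\{\delta_w,e_w\tau_v\}>\lambda\bigl(D\hgt(\beta)+d'\deg\fD\bigr).
\]
\end{lemma}

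\begin{proof}
Each $x_v$ extends to a section of $\cZ$ over the completed local ring $\kappa[[u_v]]$. Its reduction modulo $u_v^{\tau_v}$ is a finite closed subscheme of $\cZ$. Let $\cJ$ be the ideal sheaf of the union of these subschemes, and let $e(\cJ)$ be the sum of its Samuel multiplicities.

We first show that
\begin{equation}\label{E:Samuel}
e(\cJ)\ge2^{-n}\sum\tau_v .
\end{equation}
Let $\cO$ be the ring of a standard affine chart of $\cZ\times_\cC\kappa[[u_v]]$ containing the section, and let $\fp$ be the ideal of the section. Then $J:=\cJ\cO=\fp+(u_v^{\tau_v})$, so $J^{2j}\subseteq\fp^j+(u_v^{j\tau_v})$. The local ring of $Z\times\cK_v$ at $x_v$ has dimension $n$. Hence $\cO/\fp^j$ is a finite $\kappa[[u_v]]$-module of rank at least $(1+o(1))j^n/n!$, and $\cO/J^{2j}$ has length at least $(1+o(1))\tau_vj^{n+1}/n!$. Thus $J$ has multiplicity at least $(n+1)\tau_v/2^{n+1}$, which proves \eqref{E:Samuel}.

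Let $\pi$ be the blow-up of $\cZ$ along $\cJ$, with exceptional divisor $\cE$, and let $\cL$ be the pull-back of the class of $\cO(\fD)\boxtimes\cO(D)$. The form $Q$ shows that $\cL-\cE$ is effective. We have $\cL\cdot\cE=0$ and $(-\cE)^{n+1}=-e(\cJ)$ \cite[\S4.3]{Fulton}, while $\cL^{n+1}$ is the factor following $(2\lambda)^n$ in the hypothesis. Therefore
\[
(\lambda\cL-\cE)^n\cdot(\cL-\cE)=\lambda^n\cL^{n+1}-e(\cJ)<0 .
\]
Kleiman's theorem \cite[Ch.~III, \S2]{Kleiman} states that a divisor of nonnegative degree on all curves has nonnegative top self-intersection on every subvariety. So there is an integral curve $Y$ on the blow-up with $\cE\cdot Y>\lambda\cL\cdot Y$.

The curve $Y$ is not contracted by $\pi$, since $-\cE$ is $\pi$-ample. Nor does $\pi(Y)$ lie in a fiber over $\cC$. Indeed, on a fiber $\cJ$ generates the unit ideal or the maximal ideal of one point, so we would have $\cE\cdot Y\le\deg\pi(Y)\le\cL\cdot Y$. Thus the generic point of $Y$ gives a point $\beta\in Z(\cK')$, where $\cK'=\kappa(Y)$ is finite over $\cK$. On the normalization of $Y$, the ideal $\cJ$ has order $\min\{\delta_w,e_w\tau_v\}$ at $w\mid S$, and $\cL$ has degree $D\hgt(\beta)+d'\deg\fD$.
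\end{proof}

\subsection{Multiplicity estimates}
We keep the preceding notation for one more lemma.

\begin{lemma}\label{L:Sequence}
Let $H\ge1$ be an integer. For $j\ge j_0$ let $Q_j$ be a form of degree $D$ with coefficients in $\mathrm L(\fD_j)$, where $\fD_j$ is effective, prime to $S$, and of degree at most $q^jH$. Suppose that the orders $\tau_{j,v}:=\ord_vQ_j(x_v)$ are finite and satisfy $\tau_{j+1,v}\le(q+1)\tau_{j,v}$. Then
\[
\limsup_{j\to\infty}q^{-j}\sum_{v\in S}\tau_{j,v}\le(2q+2)^n(n+1)D^nH\deg Z .
\]
\end{lemma}

\begin{proof}
Enlarge $\fD_j$ to have degree $q^jH$, and put $\lambda:=q+1$. If the claim fails, then for arbitrarily large $j$ Lemma~\ref{L:Transfer} gives a point $\beta$ with
\begin{equation}\label{E:Close}
\sum_{w\mid S}\varepsilon_w>\lambda\bigl(D\hgt(\beta)+d'q^jH\bigr),\qquad\varepsilon_w:=\min\{\delta_w,e_w\tau_{j,v}\}.
\end{equation}
For large $j$ this sum exceeds $\sum_we_w\tau_{j_0,v}=d'\sum_v\tau_{j_0,v}$. So there is a largest $i$ in $[j_0,j]$ such that $\varepsilon_w>e_w\tau_{i,v}$ for some $w$, and clearly $i<j$. By \eqref{E:Ultra} at this place, $Q_i(\beta)\ne0$. At every $w\mid S$ we have $\varepsilon_w\le e_w\tau_{i+1,v}\le\lambda e_w\tau_{i,v}$, so \eqref{E:Ultra} gives $\ord_wQ_i(\beta)\ge\varepsilon_w/\lambda$. Now \eqref{E:Product} for $Q_i$ contradicts \eqref{E:Close}.
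\end{proof}

Return to a Frobenius system $\psi$ with $n\ge1$. Put $K_0:=\oFq K$, and let $v_0$ be its place defined by $\ord$. Let $K'/K_0$ have finite degree $d'$, and let $S$ be a nonempty set of places of $K'$ above $v_0$. For $w\in S$, both $\bF((u))$ and $\bF\otimes K'$ embed in the field $(\bF\otimes\oFq)((u_w))$. The twist extends continuously to this field, as the identity on $\bF$ and the $q$-th power map on $K'_w$. It multiplies $\ord_w$ by $q$.

\begin{proposition}\label{P:Mult}
Let $\fD$ be an effective divisor of $K'$ prime to $S$. Let $Q$ be a polynomial in $s\ge1$ blocks of $N+1$ variables, homogeneous of degree $\nu\ge1$ in each block, with coefficients in $\bF\otimes\mathrm L(\fD)$. Suppose that for each $w\in S$ the series
\[
E_w:=Q\bigl(\psi,\psi^{[1]},\dots,\psi^{[s-1]}\bigr)\in(\bF\otimes\oFq)((u_w))
\]
is nonzero. Then
\[
\sum_{w\in S}\ord_wE_w\ll(\nu q^s)^n(\deg\fD+s\nu d').
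\]
The implied constant does not depend on $K'$.
\end{proposition}

\begin{proof}
Multiply $g$ and $M$ in Lemma~\ref{L:Basic}(b) by a power of $z$, so that their entries lie in $\bR\otimes\mathrm L(c(z)_\infty)$. The same is then true of $g^{[b]}$ and $M^{[b]}$, with the same $c$. Note that $(z)_\infty$ is prime to $S$ and has degree $dd'$ on $K'$. Define $Q_0:=Q$ and
\[
Q_{j+1}(\mathbf X_0,\dots,\mathbf X_{s-1}):=Q_j^{(1)}\bigl(M\mathbf X_0,M^{[1]}\mathbf X_1,\dots,M^{[s-1]}\mathbf X_{s-1}\bigr).
\]
By induction the coefficients of $Q_j$ lie in
\[
\bF\otimes\mathrm L\Bigl(q^j\fD+\frac{q^j-1}{q-1}\,cs\nu\,(z)_\infty\Bigr).
\]
Furthermore
\[
Q_{j+1}(\psi,\psi^{[1]},\dots)=\prod_{b<s}(g^{[b]})^\nu\cdot\bigl(Q_j(\psi,\psi^{[1]},\dots)\bigr)^{(1)}.
\]
So the orders $o_{j,w}:=\ord_wQ_j(\psi,\psi^{[1]},\dots)$ satisfy $o_{j+1,w}=qo_{j,w}+s\nu\ord_wg$, where all terms are nonnegative. It follows that $o_{j,w}\ge q^j\ord_wE_w$, and that $o_{j+1,w}\le(q+1)o_{j,w}$ for $j\ge1$.

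Using Lemma~\ref{L:Basic}(c), pass to the forms
\[
\widetilde Q_j(\mathbf X):=z^aQ_j\bigl(\mathbf X,U_1\mathbf X^q,\dots,U_{s-1}\mathbf X^{q^{s-1}}\bigr),
\]
of degree at most $\nu q^s$. Here $a\ge0$ is independent of $j$ and makes the coefficients integral at $S$. This substitution adds to the poles a divisor independent of $j$, and $\ord_w\widetilde Q_j(\psi)=o_{j,w}+a\ord_wz$. For large $j$ the forms $\widetilde Q_j$ thus satisfy the conditions of Lemma~\ref{L:Sequence}, with $H\ll\deg\fD+s\nu d'$.

Extend constants to an algebraic closure $\kappa$ of $\bF\otimes\oFq$. Let $Z_0$ be the Zariski closure of $\psi$ over $\kappa K_0$. It has dimension $n$. For $w\in S$, the closure over $\kappa K'$ of $\psi\in\PP^N(\kappa((u_w)))$ is an irreducible component of $Z_0\times\kappa K'$. The degrees of these components have sum at most $\deg Z_0$. Apply Lemma~\ref{L:Sequence} to each component that occurs, with the places belonging to it, and add the results.
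\end{proof}

\section{Measures for the periods of a Frobenius system}\label{S:Measures}

\subsection{The general theorem}
Let $K_\psi$ be the field generated over $K$ by the ratios of the $\psi_i(\theta)$.

\begin{theorem}\label{T:General}
Let $\psi$ be a Frobenius system with $n\ge1$. Then $K_\psi$ has transcendence degree $n$ over $K$. Given $\omega_1,\dots,\omega_\mu\in K_\psi$, there is $C>0$ such that for every $P$ of size $(D,h)$ with $P(\omega)\ne0$,
\begin{enumerate}
\item[(a)] $\ord P(\omega)\le CD^n(h+D\log^2D)$;
\item[(b)] $\ord P(\omega)\le CD^n(h+1)(\log D)^{n^3+n-1}$, if $\omega$ is a transcendence basis of $K_\psi/K$.
\end{enumerate}
\end{theorem}

The equality of transcendence degrees is essentially the theorem of \cite{ABP,Papanikolas}; it will come out of the proof.

We begin with a reduction. Write $\omega_i=p_i(\psi(\theta))/p_0(\psi(\theta))$, with forms $p_i$ over $K$ of a common positive degree. Replacing $\psi$ by a tensor power, we may assume that they are linear. A linear form $p_i\psi$ may be adjoined to the system as a new entry, because
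\[
p_i\psi=(p_i\Phi-p_i^{(1)})\psi^{(1)}+(p_i\psi)^{(1)}.
\]
These operations change neither $n$ nor $K_\psi$, so we may assume that $\omega_i=\psi_i(\theta)/\psi_0(\theta)$. Now homogenize $P$ to degree $D$, and dehomogenize at one of $\psi_0(\theta),\dots,\psi_\mu(\theta)$ of least order. This preserves the size of $P$ and the field $K(\omega)$, and it does not decrease $\ord P(\omega)$. Finally multiply the remaining entries of $\psi$ by a large power of $z$. We may thus assume that
\[
x:=\psi(\theta)/\psi_0(\theta)=(1,x_1,\dots,x_N),\qquad x_i\in\FF_q[[u]],\qquad\omega_i=x_i\quad(i\le\mu).
\]

Choose a transcendence basis $y=(y_1,\dots,y_{n'})$ of $K_\psi/K$ among the $x_i$, taking $y=\omega$ in case (b). Lemma~\ref{L:Basic}(d) gives $n'\le n$. For integers $L,H\ge1$, let $\cS(L,H)$ be the $\FF_q$-space of values at $x$ of polynomials of degree at most $L$ with coefficients in $R_H$.

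\begin{lemma}\label{L:Reduce}
There are $B_1,\dots,B_J\in K[x]$ and $0\ne\rho\in\FF_q[z,y]$ such that, for all $L$ and $H$, every element of $z^H\rho^{L+1}\cS(L,H)$ has the form $\sum_lB_lG_l(z,y)$, where the $G_l$ are polynomials over $\FF_q$ with
\[
\deg_zG_l\le H+cL,\qquad\deg_yG_l\le cL .
\]
In particular $\dim\cS(L,H)\ll L^{n'}(H+L)$.
\end{lemma}

\begin{proof}
By Riemann-Roch, $R_{H+1}=R_H+\theta R_H$ for large $H$. So there is $H_0$ with $z^HR_H\subseteq\sum_{j=0}^Hz^jR_{H_0}$ for all $H$. Choose a basis $B_1=1,\dots,B_J\in K[x]$ of $K_\psi$ over $\FF_q(z,y)$. Let $\rho$ be a common denominator for the matrices of multiplication by the $x_i$ and by the finitely many elements of $R_{H_0}$. The assertion follows by multiplying at most $L+1$ of these matrices.
\end{proof}

\subsection{Large heights}
We construct a subspace of $\cS(L,H)$ that occupies a fixed proportion of its dimension and has no very small nonzero element.

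\begin{proposition}\label{P:Space}
There are integers $c_0,c_1\ge1$ with the following property. If $s\ge1$ and $q^m\ge c_1sq^s$, then $\cS(Nq^s,c_0sq^m)$ contains a subspace $\cU$ with
\[
\dim\cU\ge\frac{sq^{m+ns}}{4d},\qquad\ord a\ll sq^{m+ns}\quad(0\ne a\in\cU).
\]
\end{proposition}

\begin{proof}
Let $\cV$ be the $\FF_q$-span of the series $t^iz^jF$, where $0\le i\le q^m/4d$, $0\le j<s$, and $F$ runs through the digit products given by Lemma~\ref{L:Digits}. These series are linearly independent, so $\dim\cV\ge sq^{m+ns}/4d$.

Let $0\ne E\in\cV$. By Lemma~\ref{L:Basic}(a), $E$ has type $(q^m/4d,cq^s)$. Proposition~\ref{P:Mult}, with $K'=K_0$, $\fD=s(z)_\infty$, and $\nu=\nu_0$, gives $\ord E\ll sq^{ns}$. Hence $\log(\ord E+3)\ll s$, and Lemma~\ref{L:Special} applies if $c_1$ is large. Thus $E^{(m)}(\theta)$ is nonzero and has order $\ll sq^{m+ns}$.

For $b<s\le m$ we have $(\psi^{[b]})^{(m)}=(\psi^{(m-b)})^{q^b}$. Put
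\[
\varpi:=\theta^{sq^m}\prod_{b<s}\bigl(\gamma_{m-b}/\psi_0(\theta)\bigr)^{\nu_0q^b}.
\]
By Lemma~\ref{L:Basic}(b), $|\ord\varpi|\ll sq^m$ and
\[
\varpi\cdot(t^iz^jF)^{(m)}(\theta)=\theta^{i+(s-j)q^m}\prod_{b<s}\bigl((M_{m-b}x)^{a_b}\bigr)^{q^b}.
\]
The factor of index $b$ has degree at most $\nu_0q^b$ in $x$ and coefficients in $R_{cq^m}$. So the right side lies in $\cS(Nq^s,c_0sq^m)$ for a suitable $c_0$. Take for $\cU$ the image of the injective map $E\mapsto\varpi E^{(m)}(\theta)$.
\end{proof}

Comparing this with Lemma~\ref{L:Reduce} as $s\to\infty$, we find $n\le n'$. Hence $n'=n$, which is the first assertion of Theorem~\ref{T:General}.

\begin{proof}[Proof of Theorem~\ref{T:General}(a)]
Let $\Lambda\ge c_1$ be an integer. Choose $s$ and then $m$ minimal with
\[
q^s\ge\Lambda D,\qquad q^m\ge\Lambda(h/s+sq^s).
\]
The spaces $\cS_i:=\cS(Nq^s+iD,\,c_0sq^m+ih)$, for $0\le i\le\Lambda$, increase with $i$ and contain $\cU$. Since $\Lambda D\le q^s$ and $\Lambda h\le sq^m$, Lemma~\ref{L:Reduce} gives $\dim\cS_\Lambda\le csq^{m+ns}$ with $c$ independent of $\Lambda$. Fix $\Lambda>4dc$. Then for some $i<\Lambda$,
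\[
\dim\cS_{i+1}-\dim\cS_i<\dim\cU .
\]
The subspace $P(\omega)\cS_i$ of $\cS_{i+1}$ has the same dimension as $\cS_i$. It therefore contains a nonzero element $P(\omega)a$ of $\cU$. As $\ord a\ge-d(c_0+1)sq^m$, we obtain
\[
\ord P(\omega)\ll sq^{m+ns}\ll q^{ns}(h+s^2q^s)\ll D^n(h+D\log^2D).\qedhere
\]
\end{proof}

\subsection{Small heights}

\begin{proof}[Proof of Theorem~\ref{T:General}(b)]
Put $\ell:=\log D$. By (a) we may assume that $h\le D\ell^2$. Let $m$ be minimal with $q^m\ge(\Lambda\ell)^n$, and set
\[
L:=\bigl\lceil c_2q^{m(1-1/n)}\bigr\rceil,\quad\eta:=h+L,\quad\lambda:=c_3q^mL^n,\quad\tau:=c_4\lambda^nD^n\eta .
\]
The positive integers $c_2,c_3,c_4$ will be chosen independently of $\Lambda$, and $\Lambda$ is chosen last. Once $c_2,c_3,c_4$ are fixed, we have $L/q^m=O(1/(\Lambda\ell))$ and $\log(\tau+3)=O(\ell+\log\Lambda)$. So a sufficiently large constant $\Lambda$ ensures that
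\begin{equation}\label{E:Room}
L\le q^m,\qquad q^m>4dcL\log(\tau+3),
\end{equation}
with $c$ as in Lemma~\ref{L:Basic}(a). Then $\tau=O(D^n(h+\ell^{n-1})\ell^{n^3})$, and it suffices to derive a contradiction from $\ord P(y)\ge\tau$. The implied constants below are independent of $c_2,c_3,c_4$, and $\Lambda$.

\emph{Step 1: an algebraic point near $x$.}
Let $x'$ be the projective point with coordinates $y^ax_i$, for $|a|\le D$ and $0\le i\le N$. Let $Z$ be its Zariski closure over $K_0$; it has dimension $n$. The model $\cZ$ is isomorphic to the closure of $((1:y),x)$ in $\cC\times\PP^n\times\PP^N$, which does not depend on $D$. Its hyperplane class is $DH_1+H_2$, where $H_1,H_2$ come from the two projective factors. Since $H_1^{n+1}=0$, both $\deg Z$ and $\hgt(Z)$ are $\ll D^n$.

The number $z^hP(y)$ is the value at $x'$ of a linear form with coefficients in $\mathrm L(\eta(z)_\infty)$. For large $c_4$, Lemma~\ref{L:Transfer} applies to this form at the place $v_0$. It gives an extension $K'/K_0$ of degree $d'$ and a point $\beta\in Z(K')$ with
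\begin{equation}\label{E:Beta}
\sum_{w\in S}\min\{\delta_w,e_w\tau\}>\lambda\Delta,\qquad\Delta:=\hgt(\beta)+dd'\eta ,
\end{equation}
where $S$ is the set of places $w\mid v_0$ with $\delta_w>0$.

As $S$ is nonempty, the coordinate of $\beta$ corresponding to $x_0=1$ is nonzero. So $\beta$ defines a $K_0$-homomorphism $K_0[x]\to K'$, say $x_i\mapsto\alpha_i$, and $\ord_w(x_i-\alpha_i)\ge\delta_w$ for $w\in S$. We write $G(\alpha)$ for the image of $G\in K_0[x]$. Comparing \eqref{E:Beta} with \eqref{E:Ultra} and \eqref{E:Product}, we see that $P(\alpha)=0$.

\emph{Step 2: a dimension count.}
Give the monomial $z^jy^a$ the weight $j/\eta+|a|/D$. Call it \emph{reduced} if $j<\eta$ and all $a_i<D$. Let $\cB\subseteq K'$ be the $\FF_q$-span of the images of the reduced monomials, and let $\cB_W$ be the corresponding span for the monomials of weight at most $W$. We claim that
\begin{equation}\label{E:Growth}
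\dim\cB_W\le(n+1)(W+1)^n\dim\cB .
\end{equation}
Divide by $z^hP\in\FF_q[z,y]$, using a monomial order that refines the weight. This shows that $\cB_W$ is spanned by the images of those monomials of weight at most $W$ for which $j<\eta$ or some $a_i<D$. Each of them is a reduced monomial times $z^{\eta j'}y^{Da'}$, where $(j',a')\in[0,W]^{n+1}$ has a zero coordinate. This proves \eqref{E:Growth}.

A monomial $y^a$ with all $a_i<D$ is a product of $n$ coordinates of $x'$. Hence $\cB\subseteq\mathrm L(\fD)$ for an effective divisor $\fD$ of $K'$ prime to $S$ with $\deg\fD\le n\Delta$.

\emph{Step 3: the auxiliary polynomial.}
Choose reduced monomials whose images form a basis of $\cB$, and let $\widetilde\cB$ be their span. Take unknowns $G_{i,a}\in\widetilde\cB$, where $0\le i\le q^m/4d$ and $a$ runs through the multi-indices with $|a|=L$ supported on $\{0,\dots,n\}$. Choose an integer $H\ll Lq^m$ such that all the polynomials $\theta^i(M_m\mathbf X)^a$ have coefficients in $R_H$, and put
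\[
\Theta:=z^H\rho^{L+1}\sum_{i,a}G_{i,a}^{q^m}\,\theta^i(M_mx)^a\in K[x].
\]
By Lemma~\ref{L:Reduce}, $\Theta(\alpha)\in\sum_lB_l(\alpha)\cB_W$ with
\[
W=(n+1)q^m+(H+cL)/\eta+cL/D\ll q^m .
\]
Here we used $L\le\eta$ and $L\le q^m$. By \eqref{E:Growth}, the equation $\Theta(\alpha)=0$ imposes $\ll q^{mn}\dim\cB$ linear conditions over $\FF_q$. The space of unknowns has dimension at least
\[
\frac{q^m}{4d}\cdot\frac{L^n}{n!}\dim\cB\ge\frac{c_2^n}{4d\,n!}\,q^{mn}\dim\cB .
\]
For large $c_2$ there is thus a nonzero solution $(G_{i,a})$, which we fix. Since $\Theta$ is given by a polynomial in $x$ with coefficients integral at $v_0$, it follows that
\begin{equation}\label{E:ThetaSmall}
e_w\ord\Theta\ge\delta_w\qquad(w\in S).
\end{equation}

\emph{Step 4: the contradiction.}
Consider
\[
E:=\sum G_{i,a}\,t^i\psi^a\in\bR[[u]],\qquad
E_w:=\sum G_{i,a}(\alpha)\,t^i\psi^a\in(\bF\otimes\oFq)[[u_w]],
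\]
where in $E$ we regard $G_{i,a}$ as an element of $\FF_q[[u]]$. Then $E$ has type $(q^m/4d,cL)$, and $\ord_w(E-E_w)\ge\delta_w$. Moreover $\Theta=z^H\rho^{L+1}(\gamma_m/\psi_0(\theta))^LE^{(m)}(\theta)$, so that
\begin{equation}\label{E:ThetaE}
\ord\Theta\le\ord E^{(m)}(\theta)+c_5Lq^m
\end{equation}
for a constant $c_5$ depending only on the system.

By Lemma~\ref{L:Basic}(d), $\psi_0,\dots,\psi_n$ satisfy no nontrivial homogeneous relation over $\KK$, and hence none over an algebraic extension of $\KK$. The coefficients $\sum_it^i\otimes G_{i,a}(\alpha)$ are not all zero. Thus every $E_w$ is nonzero. Since $Ld'\le\Delta$, Proposition~\ref{P:Mult} with $s=1$ and $\nu=L$ gives
\[
\sum_{w\in S}\ord_wE_w\ll L^n\Delta .
\]
Also $\sum_{w\in S}e_w\le d'$. If $c_3$ is large, \eqref{E:Beta} therefore yields a place $w\in S$ with
\begin{equation}\label{E:Place}
\min\{\delta_w,e_w\tau\}>q^m(\ord_wE_w+e_w)+c_5Lq^me_w .
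\end{equation}
At this place $\ord_wE_w<\delta_w$, so $e_w\ord E=\ord_wE_w<e_w\tau$. By \eqref{E:Room} and Lemma~\ref{L:Special}, $\ord E^{(m)}(\theta)\le q^m(\ord E+1)$. Now \eqref{E:ThetaE} and \eqref{E:Place} give $e_w\ord\Theta<\delta_w$, contrary to \eqref{E:ThetaSmall}.
\end{proof}

\section{Algebraic independence measures for $\Gamma$-values and $\zeta$-values}\label{S:Values}

\subsection{Frobenius systems and $t$-motives}
Let $\bB$ be a domain that is a finite extension of $\FF_q[t]$, and let $\xi:\bB\to\ok$ be an $\FF_q$-embedding with $t\mapsto\theta$. Elements of $\bB\otimes_{\FF_q[t]}\EE$ can be evaluated at $\xi$, and twisting acts on them through $\EE$.

\begin{lemma}\label{L:Convert}
Let $\psi$ be a column over $\bB\otimes_{\FF_q[t]}\EE$ with $\psi(\xi)\ne0$. Suppose that $\psi=\Phi\psi^{(1)}$ for a matrix $\Phi$ over $\bB\otimes\ok$ with $\det\Phi^{(j)}(\xi)\ne0$ for all $j\ge0$. Then, after replacing $q$ by a power, there is a Frobenius system whose value at $\theta$ is proportional to $\psi(\xi)$. Its field $K$ may be chosen to contain any given finite subset of $\ok$.
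\end{lemma}

\begin{proof}
Choose $K$ containing the given subset, $\xi(\bB)$, and the coefficients of $\Phi$, and such that its completion contains the coefficients of $\psi$. Adjoin to $K$ the residue field $\FF_{q^e}$ of the completion, and use the notation of \S\ref{S:Systems} for $q^e$. Expanding in $u$ embeds the entire series over $\FF_{q^e}((u))$ in $\FF_{q^e}[t][[u]][1/u]$, and $\xi$ identifies $\bB$ with a subring of $\bR$. In this way $\psi$ maps to a column over $\bR[[u]][1/u]$. The $e$-fold twist becomes the twist of \S\ref{S:Systems}. Evaluation at $\xi$ becomes evaluation at $\theta$, by rearranging a convergent double series. The image of $\psi$ is thus a Frobenius system with matrix $\Phi\Phi^{(1)}\cdots\Phi^{(e-1)}$.
\end{proof}

Enlarging $q$ preserves the size of a polynomial, and $\ord$ is a positive multiple of $-\log|\cdot|_\infty$. Note also that a system with $K_\psi$ transcendental over $K$ has $n\ge1$, by Lemma~\ref{L:Basic}(d).

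\begin{proof}[Proof of Theorem~\ref{T:Motives}]
Take $\bB=\FF_q[t]$, and form $\psi$ by stacking $1$ and the columns of $\Psi$. The corresponding matrix is $1\oplus\Phi^{(1)}\oplus\dots\oplus\Phi^{(1)}$. No twist of its determinant of order $j\ge0$ vanishes at $\theta$. Apply Lemma~\ref{L:Convert}, with $K$ so large that $K_\psi$ contains $\omega$, and then Theorem~\ref{T:General}.
\end{proof}

The motives of \cite{CPY} can have periods that are transcendental over a given family of $\Gamma$-values and $\zeta$-values. To reach the exponent of Theorem~\ref{T:Main}, we need systems with no such periods.

\subsection{Special $\Gamma$-values}\label{S:Gamma}
The series
\[
\Omega:=(-\theta)^{-q/(q-1)}\prod_{i\ge1}\bigl(1-t/\theta^{q^i}\bigr)\in\EE
\]
satisfies $\Omega=(t-\theta^q)\Omega^{(1)}$ and $\Omega(\theta)=-1/\tpi$ \cite[\S5.1]{ABP}.

Fix a nonconstant $f\in A_+$. Let $\bB:=\FF_q[t,Y]/(C_f^\star)$, where $C_f^\star$ is the $f$-th Carlitz cyclotomic polynomial. It is monic in $Y$ of degree $\#(A/f)^\times$. The points above $t=\theta$ are the distinct points $\xi_a=(\theta,\exp_C(\tpi a/f))$, $a\in(A/f)^\times$, where $\exp_C$ is the Carlitz exponential. We take $\xi:=\xi_1$.

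We use the following consequence of the theory of Coleman functions \cite[\S6.3.9]{ABP}, recalled in \cite[\S3.2]{CPY}. For $r\in\frac1fA\setminus A$ there is $g_r\in\bB\otimes\ok$ such that, for every $a$ prime to $f$, the product $\prod_{j\ge1}g_r^{(j)}(\xi_a)$ converges to a $\ok^\times$-multiple of $\Gamma(ar)^{-1}$.

Write $g_r-1=\sum c_{il}t^iY^l$ with $l<\#(A/f)^\times$. Since $g_r^{(j)}(\xi_a)\to1$ for all $a$, inverting a Vandermonde matrix shows that $\sum_ic_{il}^{q^j}\theta^i\to0$ for each $l$. This forces $|c_{il}|_\infty<1$. Indeed, among the $i$ with $|c_{il}|_\infty$ maximal, the largest gives the dominant term for large $j$. It follows that
\[
G_r:=\prod_{j\ge1}g_r^{(j)}
\]
converges to an element of $\bB\otimes_{\FF_q[t]}\EE$. We have $G_r=g_r^{(1)}G_r^{(1)}$ and $G_r(\xi)\in\ok^\times\Gamma(r)^{-1}$. In particular $g_r^{(j)}(\xi)\ne0$ for $j\ge1$.

\subsection{Carlitz $\zeta$-values}\label{S:Zeta}
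For $s\ge1$ and $0\le i<sq/(q-1)$, put
\[
L_{i,s}:=\theta^i+\sum_{j\ge1}\frac{\theta^{iq^j}}{(t-\theta^q)^s\cdots(t-\theta^{q^j})^s}.
\]
Then $\Omega^sL_{i,s}\in\EE$. Anderson and Thakur \cite[\S3.7--8]{AT} proved that $\zeta_C(s)$ is a $k$-linear combination of the polylogarithms $L_{i,s}(\theta)$; see also \cite[\S4]{CPY}. Clearing denominators, we find $a_i\in\FF_q[t]$ such that $V:=\Omega^s\sum_ia_iL_{i,s}$ satisfies
\[
V(\theta)/\Omega(\theta)^s\in k^\times\zeta_C(s).
\]
From the definition of $L_{i,s}$,
\[
V=\Bigl(\sum_ia_i\theta^i\Bigr)(t-\theta^q)^s\,(\Omega^s)^{(1)}+V^{(1)}.
\]

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Choose a nonconstant common denominator $f\in A_+$ for the arguments of the $\Gamma$-values that occur, and take $\bB$ and $\xi$ as in \S\ref{S:Gamma}. For each $i$ there are $W_i,V_i\in\bB\otimes_{\FF_q[t]}\EE$, not vanishing at $\xi$, with $V_i(\xi)/W_i(\xi)\in\ok^\times\omega_i$ and
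\[
W_i=a_iW_i^{(1)},\qquad V_i=b_iW_i^{(1)}+c_iV_i^{(1)}.
\]
Here $a_i,b_i,c_i\in\bB\otimes\ok$ and $(a_ic_i)^{(j)}(\xi)\ne0$ for all $j\ge0$. For a $\Gamma$-monomial, take $W_i$ and $V_i$ to be suitable products of $\Omega$ and the $G_r$, with $b_i=0$. For $\zeta_C(s)$, take $W_i=\Omega^s$ and the series $V$ of \S\ref{S:Zeta}.

Put $\psi_0:=\prod_jW_j$ and $\psi_i:=V_i\prod_{j\ne i}W_j$ for $1\le i\le\mu$. Then
\[
\psi_0=\Bigl(\prod_ja_j\Bigr)\psi_0^{(1)},\qquad
\psi_i=\Bigl(\prod_{j\ne i}a_j\Bigr)\bigl(b_i\psi_0^{(1)}+c_i\psi_i^{(1)}\bigr).
\]
This triangular system satisfies the hypotheses of Lemma~\ref{L:Convert}. For sufficiently large $K$ we obtain a Frobenius system with $K_\psi=K(\omega_1,\dots,\omega_\mu)$, a field of transcendence degree $n$ over $K$. Both parts now follow from Theorem~\ref{T:General}.
\end{proof}

\end{document}
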